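\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The nonlinear Bergman projection]{Pointwise domination and $L^q$ bounds for the nonlinear Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the metric projection of $L^p(\D)$ onto the Bergman space $A^p$ is bounded on $L^q$ whenever $p\le q<\infty$, and that the extremal function of a kernel in $A^r$ belongs to $A^{(p-1)r}$. The latter answers a question of Ferguson. For $1\le p\le2$ the projection is bounded on $L^q$ exactly when $q>p/2$, while for $p>2$ it is unbounded for some $q>p-1$. Weighted bounds and an extension to simply connected domains are also obtained.
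\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the integrability of best approximations by holomorphic functions. Let $dA$ be normalized area measure on the unit disc $\D$, and let $A^p$ be the space of holomorphic functions in $L^p=L^p(\D,dA)$. For $1\le p<\infty$, every $f\in L^p$ has a nearest point $\Pi_pf$ in $A^p$. It is unique if $p>1$; if $p=1$, our estimates concern every nearest point. The map $\Pi_2$ is the Bergman projection $P$. For $p\neq2$ the map $\Pi_p$, called the $p$-Bergman projection in \cite{CZ}, is nonlinear.

There is a companion problem. Write $\langle g,h\rangle=\int_\D g\bar h\,dA$ and $Ju=|u|^{p-2}u$. If $1<p<\infty$ and $k\in L^{p'}$, there is a unique $F\in A^p$ with
\begin{equation}\label{eq:E}
\langle g,JF\rangle=\langle g,k\rangle\qquad\text{for all }g\in A^p,
\end{equation}
namely the minimizer of $\frac1p\|F\|_p^p-\re\langle F,k\rangle$. For nonzero $k\in A^{p'}$, this equation says that $P(JF)=k$. Then $F/\|F\|_p$ is the \emph{extremal function} of the kernel $k$: it maximizes $\re\langle g,k\rangle$ over the unit ball of $A^p$.

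The question of which properties of the data pass to the solution was raised for $L^p$ of the circle by Shapiro \cite{Sh}. In the Bergman setting, Ryabykh \cite{Ry} proved that $F$ is in the Hardy space $H^p$ if $k\in H^{p'}$. Khavinson and Stessin \cite{KS} obtained H\"older continuity of $F$ for rational $k$, and Khavinson, McCarthy and Shapiro \cite{KMS} studied the regularity of $\Pi_pf$. Ferguson extended Ryabykh's theorem to larger exponents, first for even $p$ in \cite{F1} and then in general.

\begin{known}[{\cite[Theorem 4.2]{F2}}]
Let $1<p<\infty$ and $p'\le r<\infty$. If $k\in H^r$, then the solution of \eqref{eq:E} belongs to $H^{(p-1)r}$.
\end{known}

In \cite[Section 5, Problem (2)]{F2} he asked whether the same is true in the Bergman scale: \emph{does $k\in A^r$ imply $F\in A^{(p-1)r}$?} Only $r>p'$ is at issue, and the converse follows from the boundedness of $P$. The recent preprint \cite{Pre} derives such an estimate with a constant $(1-K)^{-1}$, where $K$ depends on the two exponents, and so it requires $K<1$. We answer the question for all exponents.

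We need some notation. For an arc $I\subset\T$ of normalized length $|I|$, let $S_I=\{\rho\zeta:\zeta\in I,\ 1-|I|\le\rho<1\}$. We write $\langle u\rangle_E$ for the average of $u$ over $E$. For $1<\sigma<\infty$, a weight $w$ belongs to $B_\sigma$ if
\[
\sup_I\,\langle w\rangle_{S_I}\langle w^{-1/(\sigma-1)}\rangle_{S_I}^{\sigma-1}<\infty .
\]
By the theorem of B\'ekoll\'e and Bonami \cite{BB,Be}, this is equivalent to the boundedness on $L^\sigma(w)$ of $P$, and also to that of
\[
P^+u(z)=\int_\D\frac{u(\zeta)}{|1-z\bar\zeta|^2}\,dA(\zeta).
\]
For $z=(1-t)\xi$, with $\xi\in\T$ and $0<t\le1$, put $Q_j(z)=\D\cap B(\xi,2^jt)$, and let $N(z)$ be the least integer with $2^{N(z)}t\ge2$.

\begin{Theorem}\label{thm:1}
Let $1<p<\infty$. Suppose either that $f\in L^p$ and $F=\Pi_pf$, or that $F$ solves \eqref{eq:E} and $f=|k|^{1/(p-1)}$. Then for every $\eta>0$ and $z\in\D$,
\begin{equation}\label{eq:dom}
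|F(z)|^p\le C_{p,\eta}\sum_{j=1}^{N(z)}2^{j\eta}\langle|f|^p\rangle_{Q_j(z)} .
\end{equation}
If $p<q<\infty$ and $w\in B_{q/p}$, then $\|F\|_{L^q(w)}\le C_{p,q,w}\|f\|_{L^q(w)}$.
\end{Theorem}

For $p\le2$ we can go below the exponent $q=p$, and include $p=1$.

\begin{Theorem}\label{thm:2}
Let $1<p\le2$ and let $F,f$ be as in Theorem \ref{thm:1}, or let $p=1$ and $F=\Pi_1f$. Then for every $\eps>0$,
\begin{equation}\label{eq:dom2}
|F|^{p/2}\le\eps P^+(|F|^{p/2})+C_{p,\eps}P^+(|f|^{p/2})\qquad\text{in }\D.
\end{equation}
If $p/2<q<\infty$ and $w\in B_{2q/p}$, then $\|F\|_{L^q(w)}\le C_{p,q,w}\|f\|_{L^q(w)}$.
\end{Theorem}

Take $w=1$ and $q=(p-1)r$, and use $k=P(JF)$ for the reverse inequality. This gives the answer to Ferguson's question.

\begin{Corollary}
Let $1<p<\infty$, let $k\in A^{p'}$ and let $F$ solve \eqref{eq:E}. For $p'\le r<\infty$ we have $k\in A^r$ if and only if $F\in A^{(p-1)r}$, and
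\[
\|F\|_{(p-1)r}^{p-1}\approx\|k\|_r .
\]
If $p\le2$, this equivalence of norms holds for all $p'/2<r<\infty$.
\end{Corollary}

The proof of Theorem \ref{thm:1} compares $F$ with the solution for truncated data, as in the nonlinear Calder\'on--Zygmund theory of Iwaniec \cite{Iw} and Caffarelli and Peral \cite{CP}. Its main step is a bound for that solution up to the boundary. This is a localized form of the identity for $|F|^p$ on $\T$ behind Theorem A (see \cite[Theorem 2.1]{F2}). Theorem \ref{thm:2} rests on the subharmonicity of $(2-p)\log|F|$ and on Kato's inequality, which Berndtsson \cite{Ber} applied to weighted estimates for $\db$.

Both theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:remarks} we show that the range $q>p/2$ is sharp, construct a counterexample for $p>2$, and pass to simply connected domains.

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proofs}

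Unless indicated otherwise, implicit constants depend only on $p$, and integrals are over $\D$ with respect to $dA$. We put $\delta(z)=1-|z|^2$.

We first reduce both problems to \eqref{eq:E}. If $p>1$, then $F=\Pi_pf$ exactly when $\langle g,J(F-f)\rangle=0$ for all $g\in A^p$. Thus \eqref{eq:E} holds with $k=JF-J(F-f)$. In both cases of Theorem \ref{thm:1} we therefore have
\begin{equation}\label{eq:k1}
|k|\lesssim|f|^{p-1}\quad(1<p\le2),\qquad |k|\lesssim|f|(|f|+|F|)^{p-2}\quad(p>2).
\end{equation}
By Young's inequality, for every $\eps>0$,
\begin{equation}\label{eq:k2}
|k|^{p'}\le\eps|F|^p+C_\eps|f|^p .
\end{equation}
Testing \eqref{eq:E} with $g=F$ gives $\|F\|_p\lesssim\|f\|_p$.

If $p=1$, the Hahn--Banach theorem gives a function $u$ annihilating $A^1$, with $|u|\le1$ and $u=J(F-f)$ where $F\ne f$. If $F\not\equiv0$, then \eqref{eq:E} holds with $k=JF-u$, and
\begin{equation}\label{eq:k3}
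|k|\le2,\qquad |k||F|\le2|f|.
\end{equation}

Until the end of the proof of Theorem \ref{thm:1}, we assume $p>1$ and fix $\xi\in\T$. For $0<r\le2$ set
\[
Q(r)=\D\cap B(\xi,r),\qquad W_r(z)=\frac{r}{(r+|z-\xi|)^3}.
\]
Then $\int W_r\lesssim1$, $W_r\le r^{-2}$, and $W_r\approx r^{-2}$ on $Q(2r)$.

\begin{Lemma}\label{lem:pot}
Suppose that $h\in L^{p'}$ and $\langle g,h\rangle=0$ for all $g\in A^p$. Then there is $v\in L^{p'}$ such that
\begin{equation}\label{eq:green}
\int\chi g\bar h=-\int gv\,\db\chi\qquad(g\in A^p,\ \chi\in C_c^\infty(\C)),
\end{equation}
and
\begin{equation}\label{eq:hardy}
r^{-2}\int_{Q(r)}|v/\delta|^{p'}\lesssim\int|h|^{p'}W_r .
\end{equation}
\end{Lemma}

\begin{proof}
Let $v(z)=\int\overline{h(\zeta)}(z-\zeta)^{-1}dA(\zeta)$. Then $\db v=\bar h1_\D$ in $\C$, and $v=0$ off $\overline\D$ by the hypothesis. This gives \eqref{eq:green} for polynomials $g$, and by density for all $g\in A^p$.

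For $z\in\D$, the function $\zeta\mapsto(z-\zeta)^{-1}[1-\delta(z)^3(1-\bar z\zeta)^{-3}]$ is holomorphic on $\overline\D$. Subtracting it from the kernel, we get
\[
\frac{|v(z)|}{\delta(z)}\le\int K(z,\zeta)|h(\zeta)|\,dA(\zeta),\qquad K(z,\zeta)=\frac{\delta(z)^2}{|z-\zeta|\,|1-\bar z\zeta|^3}.
\]
Since $\delta(z)/2\le|1-\bar z\zeta|\le\delta(z)+|z-\zeta|$,
\[
K(z,\zeta)\lesssim\frac{1_{\{|z-\zeta|<\delta(z)/4\}}}{\delta(z)|z-\zeta|}+\frac1{|1-\bar z\zeta|^2}.
\]
The first term has bounded integrals in each variable, and the second is the kernel of $P^+$. So $K$ is bounded on $L^{p'}$, which takes care of $h1_{Q(2r)}$. If $z\in Q(r)$ and $\zeta\notin Q(2r)$, then $K(z,\zeta)\lesssim r^2|\zeta-\xi|^{-4}\lesssim W_r(\zeta)$. H\"older's inequality then handles the rest of $h$.
\end{proof}

The next lemma is the heart of the matter.

\begin{Lemma}\label{lem:sup}
Let $h$ be as in Lemma \ref{lem:pot}. If $G\in A^p$ and $JG=h$ on $Q(r)$, then
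\[
\sup_{Q(r/8)}|G|^p\lesssim\int(|G|^p+|h|^{p'})W_r .
\]
\end{Lemma}

\begin{proof}
Fix $a\in Q(r/8)$ and consider the holomorphic vector field
\[
X(z)=-z\,\frac{1+\bar az}{1-\bar az}.
\]
On $\T$ its outward normal component is $-\mathcal P_a$, where $\mathcal P_a(z)=\delta(a)|1-\bar az|^{-2}$ is the Poisson kernel. For small $t>0$, its flow $\varphi_t$ is therefore univalent near $\overline\D$ and maps $\overline\D$ into $\D$. Put
\[
G_t=(G\circ\varphi_t)(\varphi_t')^{2/p},\qquad G_0=G,
\]
with the branch continuous in $t$. For $t>0$, $G_t$ is holomorphic near $\overline\D$. Since $\|G_t\|_p\le\|G\|_p$ and $G_t\to G$ pointwise, $G_t\to G$ in $L^p$ as $t\to0$. From $\partial_t\varphi_t=X\varphi_t'$ we obtain
\begin{equation}\label{eq:flow}
\partial_tG_t=XG_t'+\tfrac2pX'G_t,\qquad \partial_t|G_t|^p=\operatorname{div}(|G_t|^pX).
\end{equation}

Choose $\chi\in C_c^\infty(B(\xi,r))$ with $0\le\chi\le1$, $\chi=1$ on $B(\xi,r/2)$, and $|\nabla^i\chi|\lesssim r^{-i}$ for $i=1,2$. On the set $\Sigma=\overline\D\cap\operatorname{supp}\nabla\chi$ we have $|z-a|\approx|1-\bar az|\approx r$. Hence $|X|\lesssim r^{-1}$ and $|X'|\lesssim r^{-2}$ there.

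Let $m(t)=\int\chi|G_t|^p$. By \eqref{eq:flow} and the divergence theorem, for $t>0$,
\[
2\int_\T\chi|G_t|^p\mathcal P_a\frac{d\theta}{2\pi}\le-m'(t)+Cr^{-2}\int_{Q(r)}|G_t|^p .
\]
The function $U=|G_t|^p$ is subharmonic near $\overline\D$, so $\Delta(\chi U)\ge2\operatorname{div}(U\nabla\chi)-U\Delta\chi$. The Green function $\Gamma(z)=\log|(1-\bar az)/(z-a)|$ vanishes on $\T$, and $\Gamma+r|\nabla\Gamma|\lesssim1$ on $\Sigma$. The Green representation of $\chi U$ at $a$ thus gives
\[
U(a)\le\int_\T\chi U\mathcal P_a\frac{d\theta}{2\pi}+Cr^{-2}\int_{Q(r)}U .
\]
We combine the last two inequalities, average over $0<t<\tau$, and let $\tau\to0$:
\begin{equation}\label{eq:Ga}
2|G(a)|^p\le\limsup_{\tau\to0}\frac{m(0)-m(\tau)}\tau+Cr^{-2}\int_{Q(r)}|G|^p .
\end{equation}

Now we use the equation. By convexity, $|G|^p-|G_\tau|^p\le p\re[\overline{JG}(G-G_\tau)]$. Since $JG=h$ on $Q(r)$, \eqref{eq:green} yields
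\[
m(0)-m(\tau)\le p\Big|\int(G-G_\tau)v\,\db\chi\Big|
\lesssim\frac1r\|v/\delta\|_{L^{p'}(Q(r))}\int_0^\tau\|\delta\,\partial_tG_t\|_{L^p(\Sigma)}\,dt .
\]
On $\Sigma$ we have $\delta\lesssim r$. By \eqref{eq:flow} and Cauchy's estimate on the discs $B(z,(1-|z|)/2)$,
\[
\|\delta\,\partial_tG_t\|_{L^p(\Sigma)}\lesssim r^{-1}\big\|\delta|G_t'|+|G_t|\big\|_{L^p(Q(r))}\lesssim r^{-1}\|G_t\|_{L^p(Q(2r))}.
\]
So the upper limit in \eqref{eq:Ga} is at most $Cr^{-2}\|v/\delta\|_{L^{p'}(Q(r))}\|G\|_{L^p(Q(2r))}$. Young's inequality and \eqref{eq:hardy} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Set $\mathcal E(r)=\int|F|^pW_r$ and $\mathcal M(r)=\int|f|^pW_r$. We claim that for $0<\theta<1$ and $0<r\le2$,
\begin{equation}\label{eq:rec}
\mathcal E(\theta r)\le C_0\,\mathcal E(r)+C_\theta\,\mathcal M(r),
\end{equation}
where $C_0$ does not depend on $\theta$.

Let $G\in A^p$ solve \eqref{eq:E} with $k1_{\D\setminus Q(r)}$ in place of $k$. Subtract the two equations and test with $F-G$. The monotonicity of $J$ gives
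\[
\int(|F|+|F-G|)^{p-2}|F-G|^2\lesssim\int_{Q(r)}|k||F-G| .
\]
For every $\eps>0$ we have, pointwise,
\[
|F-G|^p\le\eps|F|^p+C_\eps(|F|+|F-G|)^{p-2}|F-G|^2.
\]
Multiplying by $W_r\le r^{-2}$ and integrating, we find
\[
\int|F-G|^pW_r\le\eps\,\mathcal E(r)+C_\eps\int|k||F-G|W_r .
\]
Apply Young's inequality, absorb the resulting multiple of the left side, and use \eqref{eq:k2}. After renaming $\eps$, this gives
\begin{equation}\label{eq:comp}
\int|F-G|^pW_r\le\eps\,\mathcal E(r)+C_\eps\,\mathcal M(r).
\end{equation}
Lemma \ref{lem:sup} applies to $h=JG-k1_{\D\setminus Q(r)}$. Together with \eqref{eq:k2} and \eqref{eq:comp} for $\eps=1$, it shows that
\[
\sup_{Q(r/8)}|G|^p+\int|G|^pW_r\lesssim\mathcal E(r)+\mathcal M(r).
\]
Since $\int W_{\theta r}\lesssim1$, and $W_{\theta r}\lesssim W_r$ off $Q(r/8)$, it follows that
\[
\int|G|^pW_{\theta r}\lesssim\mathcal E(r)+\mathcal M(r)
\]
uniformly in $\theta$. Finally, $W_{\theta r}\le\theta^{-2}W_r$. So \eqref{eq:comp} with $\eps=\theta^2$ proves \eqref{eq:rec}.

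Given $\eta$, choose $\theta=2^{-l}$ with $l\in\mathbb N$ and $C_0\le2^{l\eta}$. Let $z=(1-t)\xi$. By subharmonicity, $|F(z)|^p\lesssim\mathcal E(t)$. Iterate \eqref{eq:rec} up to the radius $r=t\theta^{-n}\in(2\theta,2]$. At that radius $\mathcal E(r)\lesssim_\theta\mathcal M(r)$, because $\|F\|_p\lesssim\|f\|_p$. Hence
\[
|F(z)|^p\lesssim_\eta\sum_{i\ge0,\ 2^it\le2}2^{i\eta}\mathcal M(2^it).
\]
Splitting $\D$ into annuli about $\xi$ gives
\[
\mathcal M(2^it)\lesssim\sum_{j=\max(i,1)}^{N(z)}2^{i-j}\langle|f|^p\rangle_{Q_j(z)},
\]
and \eqref{eq:dom} follows.

For the weighted bound, let $\sigma=q/p$, $u=|f|^p$, and $u_j(z)=1_{\{j\le N(z)\}}\langle u\rangle_{Q_j(z)}$. Constants may now depend on $\sigma$ and $w$. For a dyadic arc $I$, set
\[
T_I=\{z\in S_I:1-|z|>|I|/2\},\qquad S_I^j=\{z\in S_I:1-|z|\le2^{2-j}|I|\}.
\]
The sets $T_I$ partition $\D$. H\"older's inequality and the $B_\sigma$ condition give $w(T_I)\ge c\,w(S_I)$ for some $c\in(0,1)$. Since $S_I\setminus T_I$ is the union of the squares over the two halves of $I$, iteration yields $w(S_I^j)\lesssim(1-c)^jw(T_I)$.

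Let $z\in T_{I'}$ and $j\le N(z)$, and let $I$ be the dyadic ancestor of $I'$ with $|I|=\min(1,2^j|I'|)$. Then $z\in S_I^j$, and the area of $Q_j(z)$ is comparable to $|I|^2$. Moreover, $|1-x\bar y|\lesssim|I|$ for $x\in T_I$ and $y\in Q_j(z)$. Thus $u_j(z)\lesssim\inf_{T_I}P^+u$, and
\[
\int u_j^\sigma w\lesssim\sum_I\big(\inf_{T_I}P^+u\big)^\sigma w(S_I^j)\lesssim(1-c)^j\int(P^+u)^\sigma w\lesssim(1-c)^j\int u^\sigma w.
\]
It remains to apply \eqref{eq:dom} with $\eta$ so small that $2^\eta(1-c)^{1/\sigma}<1$.
\end{proof}

We now prepare for Theorem \ref{thm:2}. Let $\tau_a(z)=(a-z)/(1-\bar az)$, and let $D(a,s)=\tau_a(s\D)$ be the pseudo-hyperbolic discs. The function $g$ in the next lemma plays the role of the reproducing kernel at the origin for the weight $|F|^{p-2}$.

\begin{Lemma}\label{lem:ker}
Let $1\le p\le2$ and $0\not\equiv F\in A^p$. Put $\omega=|F|^{p-2}$ and $M=\sup_{|z|\le1/2}|F|^{2-p}$. There is $g\in A^p$ such that
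\[
F(0)=\int F\bar g\,\omega,\qquad\int_{D(b,1/2)}|g|^2\omega\lesssim M\delta(b)^2\quad(b\in\D).
\]
\end{Lemma}

\begin{proof}
We first regularize. Let $7/8<R<1$ and $0<s\le1$. The function $\phi=(1-\frac p2)\log(|F|^2+s)$ is smooth and subharmonic in $\D$. Put $M_s=\sup_{|z|\le1/2}e^\phi$. Until the last paragraph, integrals are over $R\D$.

Fix a radial $\chi\in C_c^\infty(\frac12\D)$ with $\int\chi=1$, and let $v$ minimize $\int|\db v+\chi|^2e^\phi$ over $W_0^{1,2}(R\D)$. Then $\partial(e^\phi(\db v+\chi))=0$. By elliptic regularity, $v$ is smooth up to the boundary. The function $g$ defined by $\bar g=e^\phi(\db v+\chi)$ is holomorphic, and
\begin{equation}\label{eq:repr}
\int F\bar ge^{-\phi}=\int F\,\db v+\int F\chi=F(0).
\end{equation}
Comparison with $v=0$ shows that
\begin{equation}\label{eq:en}
\int|g|^2e^{-\phi}+\int|\db v|^2e^\phi\lesssim M_s .
\end{equation}

Put $H=|v|^2e^\phi$ and $\partial_\phi v=\partial v+v\,\partial\phi$. Differentiation gives
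\begin{align}
\partial H&=e^\phi\big(\bar v\,\partial_\phi v+v\,\overline{\db v}\big),\label{eq:H1}\\
\partial\db H&=e^\phi\big(|\partial_\phi v|^2+|\db v|^2+|v|^2\partial\db\phi\big)+2\re\big[\bar v\,\partial(e^\phi\db v)\big].\label{eq:H2}
\end{align}
Both $H$ and $\nabla H$ vanish for $|z|=R$, and $\partial\db\phi\ge0$. Integrating \eqref{eq:H2}, with an integration by parts in the last term, gives $\int|\partial_\phi v|^2e^\phi\le\int|\db v|^2e^\phi$. By \eqref{eq:en} and \eqref{eq:H1}, $\int|\nabla\sqrt H|^2\lesssim M_s$. Poincar\'e's inequality then gives $\int H\lesssim M_s$.

In the annulus $1/2<|z|<R$ the last term of \eqref{eq:H2} vanishes. There
\[
|g|^2e^{-\phi}=|\db v|^2e^\phi\le\partial\db H,\qquad|\partial H|^2\le2H\,\partial\db H .
\]
The second inequality implies that $\sqrt{H+\eps}$ is subharmonic for every $\eps>0$, and hence so is $\sqrt H$. The mean value inequality gives $H\lesssim M_s$ on $|z|=3/4$. Comparing $\sqrt H$ with a multiple of $\log(R/|z|)$, we obtain
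\[
H(z)\lesssim M_s\,\delta(z)^2\qquad(3/4\le|z|\le R).
\]
Suppose that $D(b,3/4)\subset\{3/4<|z|<R\}$. Choose $0\le\beta\in C_c^\infty(D(b,3/4))$ with $\beta=1$ on $D(b,1/2)$ and $|\Delta\beta|\lesssim\delta(b)^{-2}$. Then
\begin{equation}\label{eq:loc}
\int_{D(b,1/2)}|g|^2e^{-\phi}\le\int\beta\,\partial\db H=\int H\,\partial\db\beta\lesssim M_s\,\delta(b)^2 .
\end{equation}

Finally, take $R_n\uparrow1$ and $s_n\downarrow0$, with corresponding $g_n$ and $\phi_n$. The weights $\omega_n=e^{-\phi_n}1_{R_n\D}$ increase to $\omega$, and $M_{s_n}\to M$. By \eqref{eq:en}, a subsequence of $g_n$ converges locally uniformly to a holomorphic function $g$, and $\int|g|^2\omega\lesssim M$ by Fatou's lemma. This is the required local bound if $D(b,3/4)$ meets $\{|z|\le3/4\}$, since then $\delta(b)\approx1$. For the other $b$, pass to the limit in \eqref{eq:loc}. Further, $g_n\sqrt{\omega_n}\to g\sqrt\omega$ weakly in $L^2$, while $F\sqrt{\omega_n}\to F\sqrt\omega$ in norm. So \eqref{eq:repr} gives $F(0)=\int F\bar g\omega$. By H\"older's inequality,
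\[
\int|g|^p\le\Big(\int|g|^2\omega\Big)^{p/2}\Big(\int|F|^p\Big)^{1-p/2}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We may assume $F\not\equiv0$. Replace $F$ and $f$ by $(F\circ\tau_a)(\tau_a')^{2/p}$ and $(f\circ\tau_a)(\tau_a')^{2/p}$, and replace $k$ by $(k\circ\tau_a)J((\tau_a')^{2/p})$. This preserves \eqref{eq:E}, \eqref{eq:k1} and \eqref{eq:k3}. Moreover, $P^+$ commutes with the map $u\mapsto(u\circ\tau_a)|\tau_a'|$. It is therefore enough to prove \eqref{eq:dom2} at the origin, where it reads
\begin{equation}\label{eq:origin}
|F(0)|^{p/2}\le\eps I_1+C_\eps I_2,\qquad I_1=\int|F|^{p/2},\quad I_2=\int|f|^{p/2}.
\end{equation}

Take $g$ from Lemma \ref{lem:ker}. As $F\omega=JF$ and $g\in A^p$, equation \eqref{eq:E} gives $F(0)=\int k\bar g$. Put $F^*(b)=\sup_{D(b,1/2)}|F|$ and $D_b=D(b,1/4)$. The lemma and the mean value inequality for $g$ show that
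\[
\langle|g|^2\omega\rangle_{D_b}\lesssim M,\qquad\sup_{D_b}|g|\lesssim M^{1/2}F^*(b)^{1-p/2}.
\]

Let $0<\lambda<1$. On the part of $D_b$ where $|f|>\lambda F^*(b)$, we use the second bound and $|k|\lesssim|f|^{p-1}$ to get
\[
|kg|\lesssim M^{1/2}\lambda^{p/2-1}|f|^{p/2}.
\]
On the rest of $D_b$ we have $|k|^2/\omega\lesssim\lambda^{2\kappa}F^*(b)^p$. Here $\kappa=p-1$ if $p>1$, by \eqref{eq:k1}, and $\kappa=1/2$ if $p=1$, by \eqref{eq:k3}. On this part we use the first bound and the Cauchy--Schwarz inequality. Altogether,
\[
\langle|kg|\rangle_{D_b}\lesssim M^{1/2}\big(\lambda^\kappa F^*(b)^{p/2}+\lambda^{p/2-1}\langle|f|^{p/2}\rangle_{D_b}\big).
\]

By subharmonicity, $F^*(b)^{p/2}\lesssim\langle|F|^{p/2}\rangle_{D(b,3/4)}$. In particular, $M^{1/2}\lesssim I_1^{2/p-1}$. For fixed $s$ and $u\ge0$, Fubini's theorem gives $\int\langle u\rangle_{D(b,s)}\,dA(b)\approx\int u$. Integrating in $b$, we arrive at
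\[
|F(0)|\lesssim I_1^{2/p-1}\big(\lambda^\kappa I_1+\lambda^{p/2-1}I_2\big).
\]
Raise this to the power $p/2$, take $\lambda$ small, and apply Young's inequality. This proves \eqref{eq:origin}.

Now let $w\in B_{2q/p}$. Choose $\eps$ so that $\eps P^+$ has norm at most $1/2$ on both $L^2$ and $L^{2q/p}(w)$. Since $|F|^{p/2}\in L^2$, the remainder in the iteration of \eqref{eq:dom2} tends to zero in $L^2$. Hence
\[
|F|^{p/2}\le C_\eps\sum_{n\ge0}\eps^n(P^+)^{n+1}(|f|^{p/2})\qquad\text{a.e.},
\]
and we take norms in $L^{2q/p}(w)$.
\end{proof}

\section{Some remarks}\label{sec:remarks}

We say that $\Pi_p$ is bounded on $L^q$ if $\|\Pi_pf\|_q\le C\|f\|_q$ for all $f\in L^p\cap L^q$. The following example limits the range of $q$.

Let $f_0=2\cdot1_{\{|z|<1/\sqrt2\}}$. The function $J(1-f_0)=\pm1$ is radial with mean zero, so it annihilates $A^p$. Thus the constant $1$ is a nearest point to $f_0$ for every $p\ge1$. By conformal invariance,
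\begin{equation}\label{eq:test}
F_a=(\tau_a')^{2/p}\quad\text{is a nearest point to}\quad f_a=2\cdot1_{D(a,1/\sqrt2)}(\tau_a')^{2/p}.
\end{equation}

\begin{Proposition}
If $0<q\le p/2$, then $\Pi_p$ is unbounded on $L^q$. Thus for $1\le p\le2$ and $0<q<\infty$, it is bounded on $L^q$ if and only if $q>p/2$.
\end{Proposition}

\begin{proof}
With $t=2q/p\le1$, we have
\[
\frac{\|F_a\|_q^q}{\|f_a\|_q^q}\approx\delta(a)^{2t-2}\int\frac{dA(z)}{|1-\bar az|^{2t}},
\]
which tends to infinity as $|a|\to1$.
\end{proof}

For $p>2$, the expression $P(JF)$ makes sense as soon as $F\in A^{p-1}$, and one might expect boundedness for all $q>p-1$. This is false. The situation resembles that of the Iwaniec--Sbordone conjecture \cite{IS} on very weak solutions of the $p$-Laplace equation, which Colombo and Tione \cite{CT} disproved by convex integration. We also build a very weak solution by adding faster and faster oscillations.

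\begin{Proposition}\label{prop:counter}
For every $p>2$ there are $q_0>p-1$ and $F\in A^{q_0}$ with $F(0)=1$ and $P(|F|^{p-2}F)=0$. Moreover, $\Pi_p$ is unbounded on $L^q$ for $0<q\le q_0$.
\end{Proposition}

\begin{proof}
Put $s=2(p-1)$. Until the last step, $\|\cdot\|_2$ and $\|\cdot\|_s$ denote norms on $\T$. For $u$ on $\D$, write $u_\rho(\zeta)=u(\rho\zeta)$ and
\[
\mathcal Bu(\zeta)=\sum_{n\ge0}\langle u,z^n\rangle\zeta^n,\qquad[u]=\int_0^1\|u_\rho\|_2\,d\rho .
\]
The operator $\mathcal B$ commutes with $\partial_\theta$, and $\|\mathcal Bu\|_2\le2[u]$ by Minkowski's inequality. The map $J$ is multiplicative, and
\[
|Jx-Jy|\lesssim(|x|+|y|)^{p-2}|x-y|,\qquad|J^{-1}x-J^{-1}y|\lesssim|x-y|^{1/(p-1)}.
\]

\emph{Step 1: the profile.} Let $\Theta(z)=z(1+cz)$, and let $\mu(x)$ be the mean of $J\Theta$ over the circle $|z|=x$. Since $J(1+y)=1+\frac p2y+(\frac p2-1)\bar y+O(|y|^2)$,
\[
\mu(x)=x^{p-1}\big((\tfrac p2-1)cx+O(c^2x^2)\big).
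\]
Fix $c>0$ so small that $\gamma=2\int_0^1\mu(x)\,dx/x\ne0$.

\emph{Step 2: the induction.} We shall choose $\eps,\lambda\in(0,1)$ depending only on $p$, and then a large integer $\Lambda$. Set $N_j=\Lambda^j$ and $a_j=(\lambda^jN_j)^{1/(p-1)}$; we may assume $a_{j+1}\ge2a_j$. Starting with $G_0=1$, we construct polynomials $G_j$, $j\ge1$, with frequencies in $[N_j/2,3N_j]$. Writing $F_j=G_0+\dots+G_j$ and $b_j=\mathcal B(JF_j)$, we require
\begin{equation}\label{eq:ind}
\|b_j\|_2\le\lambda^j\quad(j\ge0),\qquad\|(G_j)_\rho\|_s\le C_*a_j\rho^{N_j/2}\quad(j\ge1),
\end{equation}
where $C_*$ depends only on $p$. Note that $b_0=1$. Below, $o(1)$ denotes a quantity that tends to zero as $\Lambda\to\infty$, uniformly in $j$ and $\rho$.

Assume that $G_0,\dots,G_j$ have been constructed. Then $\|(F_j)_\rho\|_s\lesssim a_j$. By H\"older's and Bernstein's inequalities,
\[
\|\partial_\theta b_j\|_2\lesssim a_j^{p-2}\sum_{i=1}^jN_ia_i\int_0^1\rho^{N_i/2}\,d\rho\lesssim\lambda^jN_j .
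\]
Put $N=N_{j+1}$, $L=\lfloor\sqrt\Lambda\rfloor N_j$ and $\alpha=(\lambda^jN)^{1/(p-1)}$. Let $b$ be the Taylor polynomial of $b_j$ of degree $L$, so that $\|b-b_j\|_2=o(1)\lambda^j$. On $\T$ define
\[
V_0=J^{-1}(-\eps Nb/\gamma),
\]
and let $V$ be its Fej\'er mean of degree $L$, regarded as a Laurent polynomial. Set
\[
G_{j+1}(z)=G(z)=V(z)\Theta(z^N).
\]
For large $\Lambda$ we have $L+1\le N/4$, so $G$ is a polynomial with the required frequencies. Also, $\|V\|_s\le\|V_0\|_s\lesssim\alpha$ and $\|V_\rho\|_s\le\rho^{-L}\|V\|_s$. Hence $\|G_\rho\|_s\lesssim\alpha\rho^{N/2}$. This is the second bound in \eqref{eq:ind} for $j+1$, with a constant that does not involve the previous $G_i$.

We compare $G$ with $Z(\rho\zeta)=V_0(\zeta)\Theta(\rho^N\zeta^N)$. The bound on $\partial_\theta b_j$ gives $\|V_0(e^{ih}\cdot)-V_0\|_s\lesssim\alpha(N_j|h|)^{1/(p-1)}$. As $1/(p-1)<1$, it follows that $\|V-V_0\|_s\lesssim\alpha(N_j/L)^{1/(p-1)}$. By Bernstein's inequality, $\|V_\rho-V\|_s\lesssim\alpha(1-\rho)L\rho^{-L-1}$. Since $(1-\rho)\rho^{N/4}\lesssim1/N$, we get
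\[
\|G_\rho-Z_\rho\|_s=o(1)\,\alpha\rho^{N/2},\qquad\text{and so}\qquad[JG-JZ]=o(1)\lambda^j .
\]
Next,
\[
|J(F_j+G)-JF_j-JG|\lesssim|F_j|^{p-2}|G|+|F_j||G|^{p-2},
\]
and $a_j=o(1)\alpha$. H\"older's inequality gives $[J(F_j+G)-JF_j-JG]=o(1)\lambda^j$. Therefore
\begin{equation}\label{eq:next}
\|b_{j+1}-b-\mathcal B(JZ)\|_2=o(1)\lambda^j .
\end{equation}

Now $JZ(\rho\zeta)=-\eps N\gamma^{-1}b(\zeta)\,J\Theta(\rho^N\zeta^N)$. Hence $\|\mathcal B(JZ)\|_2\le C_1\eps\lambda^j$, with $C_1$ depending only on $p$. The frequencies of $J\Theta(\rho^N\zeta^N)$ are multiples of $N$, and those of $b$ lie in $[0,L]$. So for $0\le n\le L$, the $n$th coefficient of $\mathcal B(JZ)$ is
\[
-\frac{2\eps}\gamma\,\widehat b(n)\int_0^1\mu(x)\,x^{(n+2)/N}\frac{dx}x=-\eps\,(1+o(1))\,\widehat b(n),
\]
uniformly in $n$. The other frequencies are orthogonal to $b$. By \eqref{eq:next},
\[
\|b_{j+1}\|_2\le\Big(\sqrt{(1-\eps)^2+C_1^2\eps^2}+o(1)\Big)\lambda^j .
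\]
Choose $\eps$ so that the square root is less than $1$, then $\lambda<1$ larger than the square root, and finally $\Lambda$ large. This completes the induction.

\emph{Step 3: conclusion.} For $q_0\le s$, \eqref{eq:ind} gives
\[
\|G_j\|_{L^{q_0}(\D)}\lesssim a_jN_j^{-1/q_0}=\big(\lambda^{\frac1{p-1}}\Lambda^{\frac1{p-1}-\frac1{q_0}}\big)^j .
\]
This is summable if $q_0>p-1$ is close enough to $p-1$. Then $F_j\to F$ in $A^{q_0}$, with $F(0)=1$, and $JF_j\to JF$ in $L^r(\D)$, where $r=q_0/(p-1)>1$. Since $b_j\to0$, we have $\langle JF,z^n\rangle=0$ for all $n\ge0$. That is, $P(JF)=0$.

It follows that $k_j=P(JF_j)\to0$ in $L^r(\D)$. Define $f_j=F_j-J^{-1}(JF_j-k_j)\in L^p(\D)$. Then $J(F_j-f_j)$ annihilates $A^p$, so $\Pi_pf_j=F_j$. Since $|f_j|\lesssim|k_j|^{1/(p-1)}$, we have $f_j\to0$ in $L^q(\D)$ for every $q\le q_0$. On the other hand, $\|F_j\|_{L^q(\D)}\ge|F_j(0)|=1$.
\end{proof}

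\begin{Remark}
For $p>2$, the infimum of the exponents $q$ for which $\Pi_p$ is bounded on $L^q$ thus lies in $(p-1,p]$. We do not know its value.
\end{Remark}

We close with an application of the weighted bounds. For a domain $\Omega$, let $\Pi_{p,\Omega}$ be the metric projection of $L^p(\Omega)$ onto its holomorphic functions, and let $P_\Omega=\Pi_{2,\Omega}$.

\begin{Theorem}\label{thm:domains}
Let $\Omega\subsetneq\C$ be a simply connected domain.
\begin{enumerate}
\item[(a)] Let $1\le p\le2$ and $p/2<q<\infty$. If $P_\Omega$ is bounded on $L^{2q/p}(\Omega)$, then $\Pi_{p,\Omega}$ is bounded on $L^q(\Omega)$.
\item[(b)] Let $\Omega$ be a bounded John domain and $1\le p<q<\infty$. Then $\Pi_{p,\Omega}$ is bounded on $L^q(\Omega)$ if and only if $P_\Omega$ is bounded on $L^{2q/p}(\Omega)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\psi:\D\to\Omega$ be conformal, $\sigma=q/p$, and $w=|\psi'|^{2-2\sigma}$. The map $f\mapsto(f\circ\psi)(\psi')^{2/p}$ preserves holomorphy. It is an isometry of $L^p(\Omega)$ onto $L^p(\D)$, and also of $L^q(\Omega)$ onto $L^q(w)$. So $\Pi_{p,\Omega}$ is bounded on $L^q(\Omega)$ if and only if $\Pi_p$ is bounded on $L^q(w)$. The pair $(2,2\sigma)$ produces the same weight as $(p,q)$. Thus $P_\Omega$ is bounded on $L^{2\sigma}(\Omega)$ if and only if $w\in B_{2\sigma}$, and (a) follows from Theorem \ref{thm:2}.

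For (b), let $z_I=(1-|I|)\xi_I$, where $\xi_I$ is the midpoint of $I$. We show that both properties are equivalent to
\begin{equation}\label{eq:star}
\langle w\rangle_{S_I}\lesssim w(z_I)\qquad\text{for all arcs }I .
\end{equation}
Take $a=z_I$ in \eqref{eq:test}. We have $|\tau_a'|\approx\delta(a)^{-1}$ on $S_I\cup D(a,1/\sqrt2)$, and $w\approx w(a)$ on $D(a,1/\sqrt2)$ by Koebe's distortion theorem. So the boundedness of $\Pi_p$ on $L^q(w)$ implies \eqref{eq:star}. The case $p=2$ of this argument applies to $P$ on $L^{2\sigma}(w)$.

Conversely, the John condition gives $\operatorname{diam}\psi(S_I)\lesssim|I||\psi'(z_I)|$ by \cite[Theorem 5.2]{Po}. Hence
\[
\langle w^{-1/(\sigma-1)}\rangle_{S_I}=\langle|\psi'|^2\rangle_{S_I}\lesssim|\psi'(z_I)|^2=w(z_I)^{-1/(\sigma-1)} .
\]
So \eqref{eq:star} implies $w\in B_\sigma\subset B_{2\sigma}$. Both operators are then bounded, by Theorems \ref{thm:1} and \ref{thm:2}.
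\end{proof}

\begin{Remark}
Hedenmalm \cite{He} showed that Brennan's conjecture implies the boundedness of $P_\Omega$ on $L^t(\Omega)$ for $4/3<t<4$ and every simply connected $\Omega\subsetneq\C$. The conjecture is proved in the recent preprints \cite{OA,BIPS}. With these results, part {\rm(a)} shows that for $1\le p\le2$ the projection $\Pi_{p,\Omega}$ is bounded on $L^q(\Omega)$ for every such domain whenever
\[
2p/3<q<2p .
\]
This range is optimal. For the Koebe function $\psi$, the weight $w$ is integrable only in this range, while $f_0\in L^q(w)$ has the constant $1$ as a nearest point.
\end{Remark}

\end{document}
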